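\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{claim}[theorem]
\renewcommand{\theclaim}{(\thetheorem.\arabic{claim})}
\newenvironment{claim}{\refstepcounter{claim}\begin{trivlist}
\item[\hskip \labelsep {\bfseries \theclaim}]}{\end{trivlist}}

\def \SL {\mathrm{SL}} \def \PSL {\mathrm{PSL}} \def \GL {\mathrm{GL}}
\def \PGL {\mathrm{PGL}} \def \PSU {\mathrm{PSU}} \def \PSp {\mathrm{PSp}}
\def \Syl {\mathrm{Syl}} \def \F {\mathbb F} \def \WW {\mathbb W}
\def \GaL {\Gamma\mathrm L} \def \ov {\overline}

\begin{document}
\title{A $p$-local characterization of $\SL_2(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p$ odd, the groups $\SL_2(p^f)$ and $\PSL_2(p^f)$, $f\ge 3$, are characterized, without the classification of the finite simple groups, by an abelian trivial intersection Sylow $p$-subgroup. With a short list of exceptions, the $\mathcal K$-group hypothesis is also removed from the theorem of Parker and Stroth on strongly $p$-embedded subgroups of Lie type.
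\end{abstract}

\maketitle

\section{Introduction}

A proper subgroup $H$ of a finite group $G$ is \emph{strongly $p$-embedded} if $p$ divides $|H|$ but does not divide $|H\cap H^g|$ for $g\in G\setminus H$. For $p=2$, Suzuki \cite{Suzuki} determined the groups with trivial intersection (TI) Sylow subgroups, and Bender \cite{Bender} went on to determine all groups with a strongly embedded subgroup. For odd $p$ the corresponding lists have been obtained only by inspecting the known simple groups \cite[Theorem 7.6.1]{GLS3}. This is a basic obstacle to identifying a group from $p$-local data, as is required in the programme on groups of local characteristic $p$ \cite{MSS,PPSS}. When $p=3$ it can sometimes be avoided. Thus, in their characterization of $\mathrm{Co}_2$, Parker and Rowley \cite{Co2} reach an involution centralizer by way of a theorem of Prince which is special to that prime. General results such as \cite{WeakBN,PS1} assume instead that suitable subgroups are $\mathcal K$-groups, that is, have only known simple sections. Our main result is the odd analogue of Suzuki's theorem for abelian Sylow subgroups, proved with no assumption of this kind.

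\begin{theorem}\label{Th1} Suppose that $p$ is an odd prime, $G$ is a finite group and $S\in\Syl_p(G)$ is abelian of rank at least $3$. Assume that $S\cap S^g=1$ for all $g\in G\setminus N_G(S)$. If $S$ is not normal in $G$, then $O^{p'}(G)$ is isomorphic to $\SL_2(q)$ or $\PSL_2(q)$, where $q=|S|$.
\end{theorem}

Nothing is assumed about $N_G(S)$, which may have odd order. The bound on the rank cannot be lowered, as is shown by $\mathrm M_{11}$ and $\PSL_3(4)$ for $p=3$ and by ${}^2\mathrm F_4(2)'$ for $p=5$. A group of local characteristic $p$ with abelian Sylow $p$-subgroups satisfies the TI condition automatically.

Our second theorem concerns the last step of the programme, where a subgroup of Lie type has been constructed and has to be proved equal to $G$.

\begin{theorem}\label{Th2} Suppose that $p$ is an odd prime, $H$ is strongly $p$-embedded in the finite group $G$, and $F^*(H)$ is a simple group of Lie type in characteristic $p$ of rank at least $2$. Then either
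\begin{enumerate}
\item $F^*(H)$ is one of $\PSL_3(p)$, $\PSL_3(p^2)$, $\PSp_4(p)$, $\PSL_4(p)$, $\PSU_4(p)$, $\mathrm G_2(3)$; or
\item $F^*(H)\cong\mathrm P\Omega_8^+(3^f)$ and $3$ divides $|H:F^*(H)|$.
\end{enumerate}
\end{theorem}

Both statements follow from the classification of the finite simple groups; what is new is that they are proved without it. Parker and Stroth \cite{PS1,PS2} obtained Theorem~\ref{Th2}, with $\PSL_3(p)$ as the only exception, on the assumption that all $2$-local subgroups of $G$ are $\mathcal K$-groups. The cases (i) and (ii) are limits of our argument and are not examples. Nor do we treat non-abelian TI Sylow subgroups.

The earlier classification-free results on abelian TI Sylow subgroups that we know of all need further information. Feit \cite{Feit} assumes a doubly transitive action, Brauer and Leonard \cite{BL} a faithful character of small degree, and Smith and Tyrer \cite{ST} that $|N_G(S):C_G(S)|=2$. The theorem of Feit and Thompson \cite{FT3} on self-centralizing subgroups is confined to $p=3$.

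We work with Galois covers of the affine line in characteristic $p$. When such a cover degenerates it breaks into $p$-local pieces and smaller covers of the line, called tails. This idea comes from Raynaud's proof of Abhyankar's conjecture \cite{Raynaud}, and our inequality for the slopes of tails is a version of the vanishing cycles formula (see Wewers \cite{Wewers}). Covers are deformed by patching, as in Harbater \cite{Harbater} and Pries \cite{Pries}, and their ramification is measured by a radius of convergence, as in \cite{Kedlaya,Temkin}. The plan of deforming a minimal curve until it breaks is Mori's \cite{Mori}.

Section~2 contains quoted theorems and three elementary lemmas. Section~3 sets up the geometry, its main result being Lemma~\ref{break}. In Section~4 we examine a cover of least slope whose group escapes from a strongly $p$-embedded subgroup, and Theorem~\ref{least} leaves only $p-1$ values for that slope. Section~5 glues such covers together and breaks the result in a different way. Lemma~\ref{carry} shows that only one slope survives, and Lemma~\ref{descent} that a cover with this slope is determined by its behaviour at infinity. The resulting symmetry yields a curve of genus $0$, and with it $\PSL_2(q)$. Section~6 applies these results to an involution centralizer and proves Theorem~\ref{Th2}.

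Throughout, $p$ is an odd prime and all groups are finite. Our group theoretic notation is that of \cite{AschBook}.

\section{Preliminary Results}

\begin{theorem}[Raynaud]\label{Ray} A group generated by its $p$-elements is the Galois group of a connected \'etale cover of the affine line over $\ov{\F}_p$.
\end{theorem}
\begin{proof} See \cite{Raynaud}. \end{proof}

\begin{theorem}[Feit, Thompson]\label{FT} If $X\le\GL_f(\mathbb C)$ and $\ell>2f+1$ is a prime, then $X$ has a normal Sylow $\ell$-subgroup.
\end{theorem}
\begin{proof} See \cite{FT}. \end{proof}

The next two results are needed only for Theorem~\ref{Th2}.

\begin{theorem}[Aschbacher]\label{CIT} Suppose that $F^*(X)$ is simple, $z\in X$ is an involution, and $z$ lies in a subnormal subgroup of $C_X(z)$ isomorphic to $\SL_2(q)$, $q$ odd. Then $F^*(X)$ is of Lie type in odd characteristic or is $\mathrm M_{11}$.
\end{theorem}
\begin{proof} This is contained in \cite[Corollary III]{Asch}. \end{proof}

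\begin{theorem}\label{known} Suppose that $X$ is one of the known simple groups, has $p$-rank at least $2$ and has a strongly $p$-embedded subgroup. Then either $|X|_p\le p^3$ or $X$ is of Lie type in characteristic $p$ and of rank $1$.
\end{theorem}
\begin{proof} See \cite[Theorem 7.6.1]{GLS3}. \end{proof}

\begin{lemma}\label{singer} Let $q=p^f$ with $f\ge3$. Suppose that $\Gamma$ is a $p'$-group of $\F_p$-linear automorphisms of $\F_q$ and that $T=\Gamma\cap\F_q^\times$ has index at most $p-1$ in $\F_q^\times$. Then $\Gamma\le\GaL_1(q)$, and the elements of $\Gamma\setminus T$ have order less than $(q-1)/(2p-2)$.
\end{lemma}

\begin{proof} Let $q^*$ be the part of $q-1$ made up of primitive prime divisors. Then $q^*>f$ by Zsigmondy's Theorem, and $q^*\ge\Phi_f(p)/f>(p-1)^2/f$. So $q^*>p-1$, and some primitive prime divisor $\ell$ divides $|T|$. Write $T=T_\ell\times T_0$ with $T_\ell\in\Syl_\ell(T)$. Every element of $T\setminus T_0$ has centralizer $T$ in $\Gamma$, and $T_\ell\in\Syl_\ell(\Gamma)$. If $O_\ell(\Gamma)\ne1$, then $\Gamma\le\GaL_1(q)$.

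Suppose that $O_\ell(\Gamma)=1$, and let $\chi$ be the complex character lifting the given module. Its irreducible constituents are algebraically conjugate and so are faithful. A reduction of $\chi$ modulo $\ell$ is faithful of degree $f<\ell$, whence $|T_\ell|=\ell$. By Theorem~\ref{FT}, $\ell\in\{f+1,2f+1\}$.

Assume first that $T_0$ lies in no proper subfield. Then $\chi_{T_0}$ is multiplicity free and $N_\Gamma(T)/T$ is faithful on $T_0$. Let $\lambda_\ell\lambda_0$ be a constituent of $\chi_T$ and put $\vartheta=\lambda_\ell\lambda_0-\lambda_0$. As $\vartheta$ is supported on the TI set $T\setminus T_0$, $\vartheta^\Gamma$ has norm $2$, say $\vartheta^\Gamma=\chi_1-\chi_0$. Since $(\chi,\vartheta^\Gamma)=1$, $\chi_1$ is a constituent of $\chi$. Also $\chi_0$ and $\chi_1$ agree on $\ell$-regular elements. Let $\gamma$ be a Galois automorphism fixing the $\ell'$-roots of unity and moving $\lambda_\ell$. Then $(\vartheta^\Gamma,(\vartheta^\gamma)^\Gamma)=1$, so $\gamma$ fixes $\chi_0$ or $\chi_1$. The fixed character, being multiplicity free on $T_0$, has $T_\ell$ in its kernel, and so is $\chi_0$. But $\ker\chi_0$ is an $\ell$-group because $\chi_1$ is faithful. This contradicts $O_\ell(\Gamma)=1$.

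Hence $|T_0|\le p^{f/s}-1$ for some divisor $s>1$ of $f$, and so $(q-1)/(p^{f/s}-1)\le(p-1)\ell$. As $\ell$ divides $q-1$, this forces $q=81$, $\ell=5$ and $|T_0|=8$. Theorem~\ref{FT} and irreducibility show that $13$ does not divide $|\Gamma|$. So $\Gamma$ is a soluble $\{2,5\}$-group and $B=[O_2(\Gamma),T_5]\ne1$. An abelian $2$-group normalized by $T_5$ has at most four eigenspaces, so is centralized by $T_5$ and is cyclic. By \cite[24.7]{AschBook}, $B$ is extraspecial. It must have order $2^5$ and be absolutely irreducible. As $T_5$ is irreducible on $B/Z(B)$, $T_0$ centralizes $B/Z(B)$ and so induces inner automorphisms on $B$. These commute with $T_5$ and are therefore trivial. Thus $|T_0|\le2$, a contradiction.

Finally, an element of $\GaL_1(q)$ inducing a field automorphism of order $s>1$ has order at most $s(p^{f/s}-1)$, and $(q-1)/(p^{f/s}-1)>2s(p-1)$ for $f\ge3$.
\end{proof}

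\begin{lemma}\label{digits} Let $f\ge3$ and $p+2\le n\le2p$. Suppose that $m_0,\dots,m_{f-1}$ are non-negative integers different from $1$, with $\sum m_i\le n$ and $\sum m_ip^i\equiv n\pmod{p^f-1}$. Then either $(m_i)=(n,0,\dots,0)$, or $n=2p$ and $(m_i)=(0,2,0,\dots,0)$.
\end{lemma}

\begin{proof} A carry subtracts $p$ from $m_i$ and adds $1$ to $m_{i+1}$, with indices taken modulo $f$. It lowers $\sum m_i$ by $p-1$, and repeated carries end at the base $p$ digits of $n$. If $n<2p$, these are $(n-p,1,0,\dots)$ and at most one carry can be undone. It has to remove the $1$. If $n=2p$, the digits are $(0,2,0,\dots)$ and at most two carries can be undone. This gives $(p,1,0,\dots)$, $(2p,0,\dots)$ or $(p-1,1,\dots,p)$, of which only the second is allowed.
\end{proof}

The argument for the next lemma is familiar from the study of logarithmic forms with a single zero; compare Henrio \cite{Henrio}.

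\begin{lemma}\label{poly} For $2\le a\le p$ there are $P,R\in\ov{\F}_p[t]$, with $P$ monic and separable of degree $r$, such that $p+2\le ra\le2p$, $\deg R=ra-r-p$ and $PR'-(a-1)P'R=1$.
\end{lemma}

\begin{proof} For $a=2$ we take $P=t^p-t$ and $R=1$. For $a\ge3$ write $r(a-1)=p+e$ with $1\le e\le a-2$. Then $ra=p+e+r$ and $2\le e+r\le(e+1)+(p-1)/(e+1)\le p$. Set $l=e+r$, and let $h_1,\dots,h_l\in\F_p$ consist of $r$ copies of $1-a$ and $e$ copies of $1$. Their sum is zero, but no non-empty proper subsum is. The $l-1$ homogeneous equations $x_1=0$ and $\sum h_ix_i^j=0$, $1\le j\le l-2$, have a non-zero solution. For it, $\sum h_i/(t-x_i)$ is a non-zero function vanishing to order at least $l$ at infinity. So the $x_i$ are distinct and the function is a constant multiple of $1/\prod(t-x_i)$. Let $P$ have the first $r$ of the $x_i$ as its roots and $R$ the rest, and scale $R$.
\end{proof}

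\section{Covers and their tails}

From now on $k$ denotes an algebraically closed field of characteristic $p$, and $\zeta_m$ are compatible primitive roots of unity in $\ov\F_p$. A \emph{cover} is an \'etale $G$-torsor, not necessarily connected. Its base is the affine $t$-line unless another is named. Torsors under subgroups of $G$ are viewed as covers by induction.

The \emph{type} of a cover is its restriction to $k((1/t))$. This has an inertia group $I=Q\rtimes\langle c\rangle$, where $Q$ is a $p$-group, $c$ has order $m$ prime to $p$, and $c$ multiplies $t^{1/m}$ by $\zeta_m$. The \emph{slope} $\sigma\in|G|^{-1}\mathbb Z$ is the largest break of $I$ in the upper numbering. The \emph{monodromy group} is the stabilizer of a component, and we choose it to contain $I$. Over the line it is generated by $p$-elements. Every type extends to an $I$-cover of $t\ne0$ which is tame at $0$, its \emph{Katz--Gabber cover} \cite{Katz}.

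\begin{lemma}\label{slope1} The monodromy group $M$ of a cover of slope $\sigma\le1$ is a $p$-group.
\end{lemma}

\begin{proof} If $g$ is the genus of a component, the Hurwitz formula gives
$$\frac{2g-2}{|M|}=-1-\frac1{|I|}+\int_0^\sigma\Big(1-\frac1{|I^x|}\Big)dx\le-\frac1{|I|}-\frac1{|Q|}.$$
As $g\ge0$, we have $M=Q$.
\end{proof}

A \emph{valued field} will mean an algebraically closed, spherically complete extension $K$ of the trivially valued field $k$, with $|K^\times|=\mathbb R_{>0}$ and uncountable residue field. Its valuation ring $\mathcal O$ contains a copy $\tilde k\supseteq k$ of the residue field, and covers defined over $\tilde k$ are called \emph{constant}. The points of the Berkovich line over $K$ are the elements of $K$ and the closed discs $\xi$. We write $\rho=\rho(\xi)$ for the logarithm of the radius. The \emph{skeleton} of an annulus consists of the discs concentric with it whose boundaries lie in it. A \emph{thin annulus} around the disc $|s|\le1$ is $1<|s|<1+\epsilon$ with $\epsilon$ small.

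We use the following standard facts (see \cite{Berk,Raynaud}). A cover with a $p'$-group is trivial over a disc and is a Kummer cover over an annulus. Algebraic covers of the same type are isomorphic near infinity. Pieces of algebraic covers may be \emph{glued} along annuli on which they are isomorphic, and the result is algebraic by GAGA.

An algebraic cover does not depend on the absolute value. If $\lambda\in K\setminus k$, any absolute value of $k(\lambda)$ trivial on $k$ extends to $K$, and $K$ then embeds in a new valued field. We call this \emph{revaluing}. It changes neither the type nor the monodromy group, and it applies equally to several algebraically independent elements.

Let $Y$ be a cover of an open subset $U$ of the Berkovich line, and let $\xi\in U$ be a disc. Over an affinoid neighbourhood of $\xi$ the functions on $Y$ form a free module. Let $M_n$ be the matrix giving the $n$th Hasse derivatives of a basis. Then $Y$ is trivial over an open disc about $b$ if and only if the Taylor series $\sum M_n(b)(t-b)^n$ converges there. We put
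$$u(\xi)=\limsup\tfrac1n\log|M_n|_\xi,\qquad d(\xi)=\max\{0,\rho(\xi)+u(\xi)\},$$
and call $d$ the \emph{depth}. For $b$ in any but countably many residue discs of $\xi$, the largest open subdisc about $b$ over which $Y$ is trivial has radius $\exp(\rho-d)$. So $d$ is intrinsic. It is not changed by factoring out a normal $p'$-subgroup, or by passing to a Kummer cover of an annulus. The depth of a fibre product is the larger of the two depths. Derivatives of $d$ are taken with respect to $\rho$.

\begin{lemma}\label{depth} The following hold.
\begin{enumerate}
\item $d$ is continuous along segments, and is convex on the skeleton of each annulus in $U$.
\item Suppose that $d(\xi)>0$. Let $\sigma_0$ be the derivative of $d$ just above $\xi$. Let $\sigma_1,\dots,\sigma_r$ be its derivatives just below $\xi$ in distinct residue discs, among them all those not contained in $U$. Then $\sigma_0-1\ge\sum_{j\ge1}(\sigma_j-1)$.
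\item A constant cover of slope $\sigma$ has $d=\sigma\rho$ on the skeleton of $|t|>1$.
\end{enumerate}
\end{lemma}

\begin{proof} For an analytic function $F$, $\log|F|$ is convex on skeleta. If $\xi_0,\dots,\xi_r$ are at the same small distance from $\xi$ in the directions named in (ii), then $(r+1)\log|F|_\xi\le\sum\log|F|_{\xi_j}$. Both properties pass to maxima and upper limits, and so to $u$. Convexity shows that no one-sided limit of $u$ at $\xi$ exceeds $u(\xi)$, and the second property then gives continuity. Letting the distance tend to $0$ gives (ii).

For (iii) we may assume $I\ne1$. Over $|t|>1$ the cover is induced from the map $1/t=F(z)$ of open unit discs, where $z$ is a uniformizer for the type. For $0<|\pi|<1$ we have $|F(z)-F(\pi)|=\prod_{g\in I}|z-g\pi|$. So the largest open disc about $\pi$ on which $F$ is injective has radius $\epsilon=\min_{g\ne1}|g\pi-\pi|$. Its image has radius $\prod_g\max\{\epsilon,|g\pi-\pi|\}$, which is $|F(\pi)|^{1+\sigma}$ by \cite[IV, \S3, Lemma 3]{Serre}. This is (iii).
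\end{proof}

\begin{lemma}\label{leaf} If $d(\xi)>0$, then the stabilizer of a point of $Y$ over $\xi$ has a non-trivial normal $p$-subgroup. If $d(\xi)=0$ and the whole disc $\xi=\{|s|\le1\}$ lies in $U$, then over a slightly larger disc $Y$ is isomorphic to a constant cover $X$ of the $s$-line.
\end{lemma}

\begin{proof} The kernel of the action of the stabilizer on the residue field is a $p$-group. If it is trivial, the reduction of $Y$ is generically \'etale. Then $Y$ is trivial over almost all residue discs and $d(\xi)=0$.

In the second case, the maximum principle shows that $Y$ is trivial over every residue disc of $\xi$. Formal fibres are connected, so $G$ acts freely on the canonical reduction $X$ of $Y|_\xi$, and $X$ is a cover of the line over $\tilde k$. \'Etale covers lift uniquely. Hence $Y\cong X$ over $\xi$, and an isomorphism of covers over $\xi$ extends to a neighbourhood.
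\end{proof}

We call $X$ the \emph{reduction} at $\xi$. A \emph{leaf} is a maximal disc of depth $0$ contained in $U$. By Lemma~\ref{depth}(iii), its reduction is non-trivial and has slope equal to the derivative of $d$ just above the leaf. A \emph{tail} is a leaf for which this slope exceeds $1$.

Now let $H$ be strongly $p$-embedded in $G$. A cover is \emph{confined} if its monodromy group lies in a conjugate of $H$. A leaf is confined if its reduction is.

\begin{lemma}\label{break} Suppose that $Y$ is a cover of the line over $K$ with $d=\sigma\rho+\kappa$ for large $\rho$, where $\sigma>0$. Let its tails have slopes $\sigma_j$ and centres $t_j$.
\begin{enumerate}
\item There are finitely many tails and $\sum(\sigma_j-1)\le\sigma-1$. If equality holds, then $d=\rho+\kappa+\sum(\sigma_j-1)\log|t-t_j|$ at every disc containing a tail.
\item $Y$ is confined over the complement $W$ of any set of tails which includes the unconfined ones.
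\end{enumerate}
Moreover, a cover of an annulus is confined if its depth is positive and affine on the skeleton.
\end{lemma}

\begin{proof} Part (i) follows by applying Lemma~\ref{depth}(i) and (ii) to the tree joining finitely many tails to infinity, since $\sigma_j-1\ge1/|G|$.

Every point of $W$ is a disc of positive depth or lies in a leaf. For $y\in Y$ over $W$, let $G(y)$ be the stabilizer of $y$ in the first case, and the stabilizer of the component of $y$ over the leaf in the second. By Lemmas~\ref{slope1} and \ref{leaf}, $G(y)$ has order divisible by $p$ and lies in a conjugate $H(y)$ of $H$, which is then unique.

Choose a connected neighbourhood $V$ of $y$ which misses its translates by the elements not fixing $y$, and let $y'\in V$. A component over a leaf has a single boundary point, with the same stabilizer. So either $y$ and $y'$ lie in the same such component, or $G(y')$ is the stabilizer of a point of $V$. In both cases $G(y')\le G(y)$. Thus $H(y)$ is locally constant. The stabilizer of a component of $Y|_W$ therefore normalizes, and so lies in, a conjugate of $H$. This proves (ii).

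In the last statement Lemma~\ref{depth}(ii) shows that there are no tails, and the same argument applies.
\end{proof}

Let $W$ be the complement of all the tails and $J$ the monodromy group over $W$. We may replace each tail by the Katz--Gabber cover of its reduction. This extends a component of $Y|_W$ to an algebraic $J$-cover $Y^\flat$ of the line with the $t_j$ removed. It is tame at each $t_j$ and constant near each tail.

\begin{lemma}\label{primitive} Suppose that $p$ divides $|G|$ and $c\in G$ has order $m$ prime to $p$. Then there is a cover of $t\ne0$, over some extension of $k$, which is tame at $0$ with inertia generator $c$ and has slope in $(0,1]$.
\end{lemma}

\begin{proof} Take $t_1,\dots,t_m\in K$ algebraically independent over $k$ with $|t_j|<1$. The $\langle c\rangle$-cover $w^m=\prod(t-t_j)$ and the cover $v^p-v=t$, for any subgroup of order $p$, are both trivial on $\max|t_j|<|t|<1$. Glue the first on the inside to the second on the outside. Then revalue so that the $t_j$ lie in distinct residue discs of a disc $\xi$ about $0$ with $\rho(\xi)>0$.

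As $d=\rho$ for large $\rho$, convexity shows that $d(\xi)>0$ and that the derivative above $\xi$ is at most $1$. By Lemma~\ref{depth}, for some $j$ the derivative is at most $1$ all the way from $t_j$ to $\xi$. Adjoining $(t-t_j)^{1/m}$ gives an \'etale cover of an open disc. The leaf about its origin has slope in $(0,m]$, and the $m$th roots of unity act on its reduction. The quotient is the required cover.
\end{proof}

We end this section by recalling Artin--Schreier--Witt theory. Let $\langle c\rangle$, of order $m$ prime to $p$, act on an abelian $p$-group $S$, written additively. Write $\WW$ for Witt vectors and $[\ ]$ for Teichm\"uller representatives. For $\alpha>0$ with $m\alpha$ an integer prime to $p$, let $S_\alpha(K)$ be the $\zeta_m^{m\alpha}$-eigenspace of $c$ on $S\otimes\WW(K)$. We call $\alpha$ an \emph{exponent} if $S_\alpha(K)\neq0$. The $(S\rtimes\langle c\rangle)$-covers of $t\ne0$ which are tame at $0$ and have quotient $w^m=t$ correspond to the finite sums
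$$A(t)=\sum a_\alpha[t^\alpha],\qquad a_\alpha\in S_\alpha(K),$$
and the same sums classify their types.

Over the closed unit disc of the $w$-line, $A$ is trivial if and only if all Witt coordinates of the $a_\alpha$ have absolute value less than $1$. For elementary abelian $S$ this is the usual statement about Artin--Schreier polynomials, and the general case follows by induction, passing to $pS$. Consequently, if the cover is constant near the unit disc, then the $a_\alpha$ are \emph{integral}, meaning that they lie in $S\otimes\WW(\mathcal O)$, and they reduce to the coefficients of the constant cover.

When $S$ is elementary abelian, the slope is the largest $\alpha$ with $a_\alpha\ne0$. When $S=\F_q$ and $c$ acts as $\zeta_{q-1}^n$, we also write the cover as $v^q-v=\Phi$, where $\Phi$ involves the powers $t^\beta$ with $\beta\in n/(q-1)+\mathbb Z$. A term with $\beta\le0$ does not affect the type. One with $\beta>0$ contributes to the exponent of the form $\beta/p^i$.

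\section{A cover of least slope}

In this section $H$ is strongly $p$-embedded in $G$. We assume that
$$E=O^{p'}(H)=E_1\cdots E_r,$$
where the $E_i$ commute with one another and are permuted by $H$. We also assume that a Sylow $p$-subgroup of $E$ is a direct product $S=S_1\times\dots\times S_r$ with $1\ne S_i\in\Syl_p(E_i)$. The case $r=1$ is allowed.

Theorem~\ref{Ray}, applied to $O^{p'}(G)$, provides an unconfined cover. Let $\sigma$ be the least slope of an unconfined cover, over all fields $k$, and call those attaining it \emph{minimal}. By Lemma~\ref{slope1}, $\sigma>1$. We let $X$ be a minimal cover, with inertia group $Q\langle c\rangle\le H$.

\begin{lemma}\label{one} Suppose that $Y$ is unconfined and $d=\sigma\rho+\kappa$ for large $\rho$. Then $Y$ has exactly one tail, and its reduction is minimal. Furthermore, $d=\sigma\rho+\kappa$ at all discs containing the tail, and $Y$ is confined outside the tail.
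\end{lemma}

\begin{proof} By Lemma~\ref{break}(ii) some tail is unconfined, and so has slope at least $\sigma$. Now use Lemma~\ref{break}(i) and (ii).
\end{proof}

\begin{lemma}\label{transitive} $\langle c\rangle$ permutes $E_1,\dots,E_r$ transitively.
\end{lemma}

\begin{proof} Otherwise $E=E'E''$, where $E'$ and $E''$ are the products over complementary non-empty $c$-invariant sets of factors. The $p$-elements of $E$ factorize uniquely along $E'$ and $E''$. So the Katz--Gabber cover of $X$ comes from the fibre product, over $w^m=t$, of an $(E'\rtimes\langle c\rangle)$-cover $X'$ and an $(E''\rtimes\langle c\rangle)$-cover $X''$. We may suppose that $X'$ has slope $\sigma$. If possible, we choose the counterexample so that $X''$ has smaller slope.

If $X''$ is tame, let $Z$ be the cover given by Lemma~\ref{primitive} for $E''\rtimes\langle c\rangle$, enlarging $k$, and take $0<|\lambda|<1$. Otherwise let $Z=X''$ and take $0<|\lambda-1|<1$. Let $\tau>0$ be the slope of $Z$. On the $w$-line, $Z(\lambda t)$ and $X''$ have the same reduction at the unit disc, and so they agree on a thin annulus. We may therefore glue $X$ on the inside to the fibre product of $X'$ and $Z(\lambda t)$ on the outside. This gives an unconfined cover $Y$, which we revalue so that $|\lambda|>1$.

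Let $d'$ and $d''$ be the depths modulo $E''$ and $E'$ respectively. For large $\rho$,
$$d'=\sigma\rho,\qquad d''=\tau(\rho+\log|\lambda|),\qquad d=\max\{d',d''\}.$$
By Lemma~\ref{one} there is one tail, at $\rho=\rho_0$ say, and $d=\sigma(\rho-\rho_0)$ above it. The monodromy group $J$ outside the tail lies in $H$. Its image in $H/E$ belongs to a Kummer cover. So $JE=E\langle c\rangle$, and the inertia group of the tail has the same orbits on the $E_i$ as $\langle c\rangle$.

Thus $d'$ and $d''$ are defined and convex for $\rho>\rho_0$, and tend to $0$ at $\rho_0$. For $d''$ this yields $\rho_0\le-\log|\lambda|<0$. Hence $d'<d$ for large $\rho$. It follows that $\tau=\sigma$, so that $X''$ has slope $\sigma$. It also follows that $d'$ has derivative less than $\sigma$ just above $\rho_0$. But then the reduction at the tail is a counterexample whose two slopes differ, contrary to our choice.
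\end{proof}

\begin{theorem}\label{least} Suppose that $S$ is abelian and non-cyclic, and that $S_i$ is TI in $E_i$ for each $i$. Choose $S\ge Q$ and set $q=|S|$. Then $c$ normalizes $S$, and $\sigma=1+a/(q-1)$ for an integer $a$ with $2\le a\le p$. Furthermore, $S$ can be identified with $\F_q$ so that $c$ acts as $\zeta_{q-1}^a$.
\end{theorem}

\begin{proof} By Lemma~\ref{transitive}, a non-trivial $c$-invariant subgroup of $S$ projects non-trivially to every $S_i$. It therefore lies in no other Sylow $p$-subgroup of $H$. Applying this to $Q$, we see that $c$ normalizes $S$.

So the type of $X$ is a sum $A(t)=\sum a_\alpha[t^\alpha]$ over $k$. For an indeterminate $b$, the type $A(s+b)$ has coefficients $a_\alpha+P_\alpha(b)$, where $P_\alpha\in S\otimes\WW(k[b^{1/p^\infty}])$ and $P_\alpha(0)=0$. Call $(\alpha,x)$ a \emph{twist} if $0\ne x\in S_\alpha(k)$ and either $px=0$ and $\alpha<\sigma$, or $x$ has order $p^2$ and $p\alpha\le1$.

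\begin{claim}\label{integral} For each twist $(\alpha,x)$ there are elements $b$ and $\lambda$ of a valued field, with $|\lambda|>1$, such that $P_\alpha(b)+x[\lambda]$ and all $P_\beta(b)$ with $\beta>\alpha$ are integral.
\end{claim}

For $0<|\lambda|<1$, $x[\lambda t^\alpha]$ is trivial on a thin annulus. So we can glue $X$ to $A(t)+x[\lambda t^\alpha]$, obtaining an unconfined cover $Y$. Revalue so that $|\lambda|>1$. The added term is a rescaled constant cover of slope $\alpha$ or $p\alpha$, and this is less than $\sigma$. Hence $d=\sigma\rho$ for large $\rho$. By Lemma~\ref{one}, $Y$ has a single tail $|t-b|\le1$, and the monodromy group $J$ outside it lies in $H$.

Pass to the Kummer cover of this annulus with group $JE/E$. There we have, for each $i$, a cover with group $\ov E_i=E/\prod_{j\ne i}E_j$. The deck transformations permute these covers transitively and fix the skeleton pointwise. So each of them has depth $d$ on the skeleton. A Sylow $p$-normalizer of $\ov E_i$ is either strongly $p$-embedded or the whole group. Hence, by the last part of Lemma~\ref{break}, $J\cap E$ has $p$-closed image in every $\ov E_i$, and so $J$ is $p$-closed.

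The wild inertia group of $Y$ is a non-trivial $c$-invariant subgroup of $S$ contained in $O_p(J)$. Therefore $O_p(J)\le S$. As $J/O_p(J)$ belongs to a Kummer cover, $J\le S\langle c\rangle$. Thus, with $s=t-b$, the cover $Y^\flat$ is the one of type $A(s+b)+x[\lambda(s+b)^\alpha]$, and its coefficients are integral.

It remains to compare $x[\lambda(s+b)^\alpha]$ with $x[\lambda s^\alpha]$. If $px=0$, they differ only at exponents below $\alpha$. Otherwise they are the same type, because the first two Witt coordinates of $[(s+b)^\alpha]-[s^\alpha]$ have degrees at most $\alpha-1$ and $p\alpha-1$ in $s$. This proves \ref{integral}.

\begin{claim}\label{unique} In all twists, $\alpha$ is the same and $x$ has the same order. If that order is $p$, then $x$ is unique up to scalars.
\end{claim}

Since $x[\lambda]$ is not integral, \ref{integral} gives $|b|>1$ and $P_\alpha\ne0$. A non-zero element of $S\otimes\WW(k[b^{1/p^\infty}])$ which vanishes at $0$ is not integral when $|b|>1$. So $\alpha$ is the largest exponent with $P_\alpha\ne0$, and $px=0$ if and only if $pP_\alpha=0$. In that event $x$ must be a multiple of the leading coefficient of $P_\alpha$. Thus \ref{unique} holds.

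\medskip
Consider an irreducible $\langle c\rangle$-submodule of $\Omega_1(S)$, of order $p^f$. On it $c$ has $f$ distinct eigenvalues $\zeta_{p^f-1}^{n_i}$, where the integers $n_i\in[1,p^f-1]$ are obtained from one another by cyclically shifting base $p$ digits. Each non-zero digit supplies an $n_i$ prime to $p$, and so a twist with $\alpha=n_i/(p^f-1)\le1$. By \ref{unique} and Maschke's Theorem, $\Omega_1(S)$ is irreducible and there is just one non-zero digit, say $a_0$.

Hence $S$ is homocyclic and $f\ge2$. For $\alpha=a_0/(p^f-1)$ we have $p\alpha\le1$. If $S\ne\Omega_1(S)$, there is then a twist of order $p^2$, against \ref{unique}. So $S$ is elementary abelian and $q=p^f$.

Now $\sigma$ is itself an exponent, and by \ref{unique} it is the least one greater than $1$. This is $1+a_0/(q-1)$ if $a_0>1$, and $1+p/(q-1)$ if $a_0=1$. As $\zeta_{q-1}^{a_0}$ and $\zeta_{q-1}^{pa_0}$ are both eigenvalues of $c$, the theorem follows.
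\end{proof}

\section{The subgroup $\SL_2(q)$}

We now assume the hypothesis of Theorem~\ref{Th1}. Set $N=N_G(S)$, let $D$ be a complement to $S$ in $N$, and put $\Gamma=D/C_D(S)$. Bars denote images in $\Gamma$. Every proper subgroup $H\ge N$ is strongly $p$-embedded and satisfies the hypothesis of Theorem~\ref{least} with $r=1$.

Taking $H=N$ and using Lemma~\ref{singer}, we may identify $S$ with $\F_q$, where $q=p^f$ and $f\ge3$, so that $\Gamma\le\GaL_1(q)$. Put $T=\Gamma\cap\F_q^\times$ and $\zeta=\zeta_{q-1}$. Inertia groups are always taken inside $N$. The \emph{weight} of a cover or tail of slope $\sigma$ is $(q-1)(\sigma-1)$.

\begin{lemma}\label{weight} Suppose that a cover has weight $n$ with $0<n\le2p$. Then $n\ge2$. If $n\le2p-2$, then $\ov c\in T$. If $\ov c\in T$, then $n$ is an integer and $\ov c=\zeta^{np^i}$ for some $i$.
\end{lemma}

\begin{proof} A cover confined to $N$ has monodromy group in $S$, and so has integral slope. As $2p<q-1$, our cover is unconfined, and $n\ge2$ by Theorem~\ref{least}. The slope is an exponent, so its denominator divides the order of $\ov c$. That order is thus at least $(q-1)/n$, and Lemma~\ref{singer} gives the second statement. If $\ov c\in T$, the denominator divides $q-1$ and $\zeta^n$ is an eigenvalue of $\ov c$.
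\end{proof}

Consider a cover of weight $a$ with $2\le a\le p$. Then $c$ is irreducible on $S$, so $Q=S$ and we may take $c\in D$. Twisting by a power of the Frobenius automorphism of $k$, which does not alter the monodromy group, we arrange that $\ov c=\zeta^a$. There are only two exponents up to $\sigma$, so the type is $v^q-v=x_1t^\sigma+x_0t^{\sigma-1}$. An affine change of $t$ turns this into
$$w^m=t,\qquad v^q-v=t^{1+a/(q-1)}.$$
A cover together with an identification of its type with this one will be called \emph{standard}.

\begin{lemma}\label{glue} Let $a$, $P$, $R$ and $r$ be as in Lemma~\ref{poly}, and put $n=ra$ and $\theta=n/(q-1)$. Suppose that $X_1,\dots,X_r$ are standard covers of weight $a$ over $k$. Then there is a cover $Y$ whose monodromy group contains those of all the $X_j$, and whose type modulo $C_D(S)$ is
\begin{equation}\label{shape}
v^q-v=\Lambda t^\theta(\gamma t^{n-p}+\gamma't+\gamma''),
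\end{equation}
where $\Lambda\in K\setminus k$, $\gamma,\gamma'\in k^\times$ and $\gamma''\in k$.
\end{lemma}

\begin{proof} Let $c_j$ be the element $c$ of $X_j$, and put $D_0=\langle c_1,\dots,c_r\rangle$. As $D_0$ is a $p'$-group, there is a connected $D_0$-cover of $P\ne0$ over $k$ with branch cycles $c_1,\dots,c_r$ at the roots of $P$ \cite[XIII, 2.12]{SGA}. Modulo $C_D(S)$ it is given by $y=P^{a/(q-1)}$. Take $|\Lambda|>1$, and extend it to an $SD_0$-cover by
$$v^q-v=\Lambda yPR.$$
Near the $j$th root, in a suitable affine coordinate $s$, the right-hand side is $s^{1+a/(q-1)}$ times a power series in $\epsilon s$ over $k$ with constant term $1$, where $|\epsilon|<1$. So on a thin annulus around $|s|\le1$ this cover is the type of $X_j$. Gluing in the $X_j$ gives $Y$. Its monodromy group contains $SD_0$ and an $SD_0$-conjugate of the monodromy group of each $X_j$, and hence contains that group itself.

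By Lemma~\ref{poly}, $(yPR)'=y$, which has degree $\theta$, while $yPR$ has degree $\theta+n-p$. So at infinity $t^{\theta+1}$ occurs in $yPR$, and a term $t^{\theta+j}$ with $2\le j\le n-p$ can occur only if $j\equiv n\pmod p$. This gives \eqref{shape}.
\end{proof}

\begin{lemma}\label{carry} Revalue the cover $Y$ of Lemma~\ref{glue} so that $|\Lambda|<1$. Then $n=2p$ and $Y$ has exactly one tail. This tail has weight $2$ and radius greater than $1$.
\end{lemma}

\begin{proof} The first term of \eqref{shape} contributes to the exponent $(n-p+\theta)/p<1+\theta$. Hence $d=\log|\Lambda|+(1+\theta)\rho$ for large $\rho$. By Lemma~\ref{break} the weights $n_j$ of the tails satisfy $\sum n_j\le n$, and the group of $Y^\flat$ lies in $N$.

The $\Gamma$-quotient of $Y^\flat$ is tame, and its branch cycles $\ov c_j$ have product $\zeta^n$. They all lie in $T$. This is clear if there is one tail, and otherwise follows from Lemma~\ref{weight}, as then $n_j\le2p-2$. So $\ov c_j=\zeta^{n_jp^{i_j}}$ with $n_j\ge2$, and $\sum n_jp^{i_j}\equiv n\pmod{q-1}$. Lemma~\ref{digits} leaves two possibilities. Either $\sum n_j=n$ and every $i_j$ is $0$, or $n=2p$ and there is one tail, of weight $2$.

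Assume the first. Set $g=\prod(t-t_j)^{n_j}$. Modulo $C_D(S)$, the cover $Y^\flat$ is
$$y^{q-1}=g,\qquad v^q-v=\Phi=yh,$$
where $h$ may be taken to be a polynomial because $Y^\flat$ is tame at the $t_j$. Up to a factor in $\F_q^\times$, $\Phi$ differs from \eqref{shape} by $z^q-z$ for some $z\in yK((1/t))$. Removing the part of $z$ in $yK[t]$, we may suppose that $h$ has degree $n-p$ and leading coefficient of absolute value $|\Lambda|$.

If a disc contains $\nu$ zeros of $g$ and $\nu'$ zeros of $h$, call $\nu-\nu'$ its \emph{excess}. Modulo $q$, this is the number of zeros in the disc of the polynomial $F=\Phi^{q-1}=gh^{q-1}$. Put $\varphi(\xi)=\log|\Phi|_\xi$.

\begin{claim}\label{excess} Suppose that $\varphi(\xi)>d(\xi)$, where $\xi$ contains a tail. If $\xi$ is a tail, its excess is divisible by $q$. If not, every residue disc of $\xi$ has excess divisible by $p$.
\end{claim}

Let $\tilde F$ be the normalized reduction of $F$ at $\xi$. If $\xi$ is a tail, then $Y^\flat$ is constant there, so its residue field extension is separable. As $|\Phi|>1$, the equation $v^q-v=\Phi$ makes $\tilde F$ a $q$th power in that extension. Hence $\tilde F$ is a $q$th power, which gives the first statement.

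In the other case, suppose that $\tilde F$ is not a $p$th power. For general $b$ in $\xi$, the coefficient of $x^i$ in $\Phi(b+x)-\Phi(b)$ has absolute value at most $\exp(\varphi-i\rho)$, with equality for $i=1$. So the cover is trivial on the open disc of radius $\exp(\rho-\varphi)$ about $b$, but not on the closed one. This gives $d=\varphi$, a contradiction. Thus \ref{excess} holds.

\medskip
Put $\beta=(n-p+\theta)/(1+\theta)>1$ and $\psi=\varphi-\beta d$. A large disc has excess $p$, and there $\psi=(1-\beta)\log|\Lambda|>0$.

Suppose that $\xi$ properly contains a tail, has excess at least $p$ and satisfies $\psi(\xi)>0$. By \ref{excess}, one of its residue discs has excess $\nu-\nu'\ge p$. Let $\xi'$ be the smallest closed disc containing the tails and the zeros of $h$ in that residue disc. Between $\xi'$ and $\xi$, the derivative of $d$ is $1+\nu/(q-1)$ by Lemma~\ref{break}(i). The derivative of $\varphi$ is
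$$\nu'+\frac\nu{q-1}\le\nu-p+\frac\nu{q-1}\le\beta\Big(1+\frac\nu{q-1}\Big).$$
The last inequality holds because $(q\nu-p(q-1))/(\nu+q-1)$ increases with $\nu$ and equals $\beta$ at $\nu=n$. Hence $\psi(\xi')\ge\psi(\xi)>0$. After finitely many such steps we reach a tail with $\varphi>0$ and excess between $p$ and $2p$. Since $2p<q$, this contradicts \ref{excess}.

So $n=2p$ and there is one tail, say $|s|\le1$ with $t=b+\epsilon s$. The coefficient of $Y^\flat$ at the exponent $1+2/(q-1)=(p+\theta)/p$ comes from the single term $\Lambda\gamma(\epsilon s)^{p+\theta}$. It is integral with non-zero reduction, as the tail has weight $2$. Thus $|\Lambda||\epsilon|^{p+\theta}=1$ and $|\epsilon|>1$.
\end{proof}

\begin{lemma}\label{descent} The following hold.
\begin{enumerate}
\item If $a=2$, the cover $Y$ of Lemma~\ref{glue} is the pull-back along $P=t^p-t$ of a cover of weight $2$.
\item Two standard covers of weight $2$ with the same element $c$ are isomorphic, by a unique isomorphism which is the identity on the type.
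\end{enumerate}
\end{lemma}

\begin{proof} The type of $Y$ is $w^m=t$, $v^q-v=\Lambda P^{1+2/(q-1)}$, with group $S\langle c_\infty\rangle$ say. The translation $\iota:t\mapsto t+1$ acts on it, fixing $v$ and multiplying $w$ by $(1+1/t)^{1/m}$. We claim that this isomorphism between the types of $Y$ and $\iota^*Y$ extends to the covers. The claim is algebraic, so we may revalue as in Lemma~\ref{carry}.

The tail has radius greater than $1$. So $\iota$ preserves it and its complement $W$, and the Taylor series $\sum M_n$ converges on a slightly larger disc. This gives an isomorphism $Y\cong\iota^*Y$ there. Over $W$ the monodromy group is $J=S\langle c_\infty\rangle$, since the quotient by $S$ is a Kummer cover. The binomial series identifies this Kummer cover with its translate. Both the isomorphism at infinity and the Taylor isomorphism on a thin annulus are isomorphisms of $J$-covers inducing this identification.

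After we pass to the Kummer cover of $W$, the local isomorphisms with this property form an $S$-torsor. It is trivial at both ends of the annulus. So it extends to the projective line and is trivial. Hence the isomorphism at infinity extends over $W$. On the thin annulus it differs from the Taylor isomorphism by an element of $C_S(c_\infty)=1$. The two therefore glue, and the claim follows.

An automorphism of a cover which is trivial on the type is trivial. So the lift of $\iota$ to $Y$ has order $p$, and $Y$ descends to the $P$-line, where it has weight $2$. This is (i).

For (ii), let the two covers be $X_1$ and $X_2=\dots=X_p$, and return to $|\Lambda|>1$. Outside the $p$ discs of the construction, $Y$ is the pull-back of the standard type along a multiple of $P$, and we use this multiple as the coordinate $s$ on each disc. This region is connected, so the lift of $\iota$ acts on it in the evident way. As $\iota$ permutes the discs cyclically, the lift carries $X_1$ to $X_2$ and is the identity on the type.
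\end{proof}

\begin{lemma}\label{SL2} The monodromy group $L$ of a cover of weight $2$ is isomorphic to $\SL_2(q)$ or $\PSL_2(q)$.
\end{lemma}

\begin{proof} We may take the cover to be standard, of slope $\sigma=(q+1)/(q-1)$. Put $m_0=(q-1)/2$ and $m_1=(q+1)/2$. Then $m_0$ is the order of $\ov c$, and $m\sigma=m_1m/m_0$. The group $\mu$ of $m\sigma$th roots of unity acts on the type by multiplying $w$ and fixing $v$. By Lemma~\ref{descent}(ii) this action extends to the component $C$ with group $L$, and it commutes with $L$.

As $m_0$ and $m_1$ are coprime, the elements of $\mu$ fixing $t$ form the subgroup of order $m/m_0$. They act as the elements of $Z=\langle c^{m_0}\rangle$ do. So $Z\le Z(L)$, and $C/\mu$ is a connected $L/Z$-cover of the $t^{m_1}$-line, branched only at $0$ and infinity. At $0$ the ramification index divides $m_1$. At infinity the inertia group has order $qm_0$, and its only positive break is $\sigma/m_1=2/(q-1)$. If $g$ is the genus of $C/\mu$, then
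$$\frac{2g-2}{|L/Z|}\le-\frac1{m_1}-\frac1{qm_0}+\frac2{q-1}\Big(1-\frac1q\Big)=-\frac4{q(q^2-1)}.$$
So $g=0$ and $L/Z\le\PGL_2(k)$. This group is generated by $p$-elements, is not a $p$-group, and has Sylow $p$-subgroups of order $q$. By Dickson's Theorem, $L/Z\cong\PSL_2(q)$. Finally, $L$ has no non-trivial $p'$-quotient and so is perfect, and the Schur multiplier of $\PSL_2(q)$ has order $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}] Let $\mathcal L$ be the set of monodromy groups of covers of weight $2$ with inertia group in $N$. Then $N$ permutes $\mathcal L$. Suppose that $L_1,L_2\in\mathcal L$. By Lemmas~\ref{glue} and \ref{descent}(i), both lie in the monodromy group of a further cover of weight $2$. Lemma~\ref{SL2}, applied to all three groups, gives $L_1=L_2$. So $|\mathcal L|\le1$.

Set $H=\langle\mathcal L\rangle N$ and suppose that $H<G$. By Theorem~\ref{least} there is a cover of weight $a$, with $2\le a\le p$, which is not confined to $H$. Applying Lemma~\ref{glue} to copies of it gives an unconfined cover $Y$. By Lemma~\ref{carry}, after revaluing, the only tail of $Y$ has weight $2$ and so is confined. This contradicts Lemma~\ref{break}(ii).

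Hence $H=G$. As $N<G$, we have $\mathcal L=\{L\}$, and $L$ is normal in $G=LN$. Since $L$ contains $S$ and is generated by $p$-elements, $L=O^{p'}(G)$. Lemma~\ref{SL2} now completes the proof.
\end{proof}

\section{The centralizer of a classical involution}

In this section $G$ and $H$ form a counterexample to Theorem~\ref{Th2}. We set $M=F^*(H)$ and let $q=p^f$ be the order of a long root subgroup of $M$.

Since $H$ controls $p$-fusion, a normal subgroup of index $p$ in $H$ is $H\cap G_0$ for some normal subgroup $G_0$ of index $p$ in $G$. This gives a smaller counterexample, so we may assume that $H=O^p(H)$. The outer diagonal automorphisms of $M$ form a $p'$-group. The quotient of $\mathrm{Out}(M)$ by them is abelian, except that for $\mathrm P\Omega_8^+(q)$ it is the product of a cyclic group and $\mathrm{Sym}(3)$ \cite[Theorem 2.5.12]{GLS3}. As Theorem~\ref{Th2}(ii) fails, $H/M$ is a $p'$-group.

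Let $E_1\cong\SL_2(q)$ be generated by two opposite long root subgroups of $M$, and let $z$ be its involution.

\begin{lemma}\label{cent} $C_G(z)\le H$.
\end{lemma}

\begin{proof} Otherwise $C_H(z)$ is strongly $p$-embedded in $C_G(z)$. By \cite[Theorem 4.2.2 and Table 4.5.1]{GLS3}, $O^{p'}(C_H(z))=O^{p'}(C_M(z))$ is a central product $E_1\cdots E_r$ of groups of Lie type in characteristic $p$. The factors are permuted by $C_H(z)$ and their centres are $p'$-groups. So Section~4 applies to $C_G(z)$. By Lemma~\ref{transitive} the $E_i$ are conjugate in $H$, and so all are isomorphic to $\SL_2(q)$.

Suppose that $r\ge2$. Then the element $c$ of Theorem~\ref{least} acts on $S_1\times\dots\times S_r$ with order at least $(q^r-1)/(p-1)$. On the other hand, $c^r$ acts on each $S_i$ as an element of $\GaL_1(q)$, and these actions are conjugate under $\langle c\rangle$. So the order is at most $r(q-1)$. Therefore $1+q+\dots+q^{r-1}\le r(p-1)$, which gives $r=2$ and $q=p$. From the table, $M$ is $\PSp_4(p)$, $\PSL_4(p)$, $\PSU_4(p)$ or $\mathrm G_2(p)$. In the last case long and short root subgroups are conjugate in $\mathrm{Aut}(M)$, so $p=3$. All these groups appear in Theorem~\ref{Th2}(i).

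Hence $r=1$ and $M\cong\PSL_3(q)$, and so $f\ge3$. Now $S_1$ is an abelian Sylow $p$-subgroup of $C_G(z)$. It is TI in $C_H(z)$, and hence in $C_G(z)$. Theorem~\ref{Th1} yields $O^{p'}(C_G(z))=E_1$, and the Frattini Argument gives $C_G(z)\le H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}] Let $M_0$ be a minimal normal subgroup of $G$. As $H$ has $p$-rank at least $2$, coprime action gives $O_{p'}(G)\le O_{p'}(H)=1$. So $M_0\cap H\ne1$, whence $M\le M_0$ and $M_0=F^*(G)$. By the Frattini Argument, $M_0\not\le H$. If $M_0$ had more than one simple factor, each would centralize a non-trivial $p$-subgroup of $H$ and so lie in $H$. Thus $M_0$ is simple, and $M_0\cap H$ is strongly $p$-embedded in it.

By Lemma~\ref{cent}, $E_1$ is subnormal in $C_G(z)$. So $M_0$ is a known simple group by Theorem~\ref{CIT}. The Sylow $p$-subgroups of $M$ have order at least $p^4$ and are not TI, whereas those of a rank $1$ group in characteristic $p$ are TI. This contradicts Theorem~\ref{known}.
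\end{proof}

\end{document}
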